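\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Extreme values of the Hurwitz zeta function]
{Extreme values of the Hurwitz zeta function\\ with an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every fixed $\alpha\in(0,1)$, rational or not,
\[
\max_{T\le t\le 2T}\left|\zeta\left(\tfrac12+it,\alpha\right)\right|
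\ge \exp\left((2+o(1))\frac{(\log T)^{1/4}}{\log\log T}\right),
\qquad T\to\infty .
\]
For typical $\alpha$ the values of this function are conjectured to be Gaussian, which would suggest a maximum of order $\log T$. We show that the Gaussian law for the tail already fails at $(\log\log T)^{2+\eps}$ standard deviations. If $\alpha$ has irrationality exponent $\mu$, then along a sequence of $T$ the exponent $1/4$ can be replaced by any number below $1/2-1/(2\mu)$. Under the Generalized Riemann Hypothesis we also find where this phenomenon stops: the periodic zeta function $\sum e^{2\pi i n\alpha}n^{-\sigma-it}$ is bounded by a power of $\log t$ when $\sigma>1-1/(2\mu)$, and by no such power when $1/2\le\sigma<1-1/(2\mu)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\alpha\in(0,1)$, and let $\zeta(s,\alpha)$ be the Hurwitz zeta function, the continuation of $\sum_{n\ge0}(n+\alpha)^{-s}$. Our main result shows that on the critical line it is bounded by no power of $\log t$, whatever the arithmetic nature of $\alpha$.

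\begin{theorem}\label{thm:main}
As $T\to\infty$, uniformly for $\exp\big((\log_2T)^2\big)\le H\le T$,
\[
\max_{T\le t\le T+H}\left|\zeta\left(\tfrac12+it,\alpha\right)\right|
\ge \exp\left((2+o(1))\frac{(\log H)^{1/4}}{\log_2 H}\right).
\]
\end{theorem}

We can also bound the frequency of large values from below.

\begin{theorem}\label{thm:measure}
Let $T$ be sufficiently large, and let
$\sqrt{\log T}\le V\le \exp\big((\log T)^{1/4}/\log_2T\big)$. Then
\[
\meas\left\{t\in[T,2T]:\left|\zeta\left(\tfrac12+it,\alpha\right)\right|\ge V\right\}
\ge T\exp\left(-6(\log V)^4(\log_2V)^3\right).
\]
\end{theorem}

\begin{remark}
For typical irrational $\alpha$, Heap and Sahay \cite{HS} conjecture that the values of $\zeta(\frac12+it,\alpha)$ have a Gaussian distribution. A complex Gaussian of variance $\log T$ exceeds $V$ in modulus with probability $\exp(-V^2/\log T)$. The proportion in Theorem~\ref{thm:measure} is much larger than this once $V\ge\sqrt{\log T}\,(\log_2T)^{2+\eps}$. This is compatible with their conjecture, which concerns $V\asymp\sqrt{\log T}$, but it limits how far into the tail the conjecture can extend.
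\end{remark}

The large values come from the periodic zeta function
\[
F(s,\alpha)=\sum_{n=1}^{\infty}\frac{e(n\alpha)}{n^s},\qquad \Real s>0,
\]
which is tied to $\zeta(1-s,\alpha)$ by the functional equation. On the critical line the two functions have asymptotically the same modulus (Lemma~\ref{lem:FE}). The next theorem treats other lines too, and it improves when $\alpha$ has good rational approximations.

\begin{theorem}\label{thm:mu}
Fix $\mu\ge2$, and suppose that for infinitely many positive integers $q$ there is an integer $a$ with $|\alpha-a/q|\le q^{-\mu}$. Fix $\sigma\ge\frac12$ such that
\[
\kappa:=1-\sigma-\frac1{2\mu}>0 .
\]
Then, along a sequence of $t$ tending to infinity,
\[
|F(\sigma+it,\alpha)|\ge
\exp\left(\Big(\frac1{2\kappa}+o(1)\Big)\frac{(\log t)^{\kappa}}{\log_2t}\right).
\]
\end{theorem}

The hypothesis always holds with $\mu=2$. For irrational $\alpha$, the supremum of the admissible $\mu$ is the irrationality exponent $\mu(\alpha)$. It equals $2$ for almost all $\alpha$, and for all algebraic irrationals by Roth's theorem. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), the threshold for $\sigma$ in Theorem~\ref{thm:mu} is the right one.

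\begin{theorem}\label{thm:upper}
Assume GRH. Let $\alpha$ be irrational with $\mu(\alpha)<\infty$, and fix $\sigma>1-\frac1{2\mu(\alpha)}$. There is a constant $C=C(\alpha,\sigma)$ such that
\[
F(\sigma+it,\alpha)\ll(\log t)^{C},\qquad t\to\infty .
\]
\end{theorem}

By Lemma~\ref{lem:FE}, the last two theorems locate a transition in the growth of the Hurwitz zeta function. For almost all $\alpha$ it takes place on the line $\sigma=\frac14$.

\begin{corollary}
Let $\alpha$ be irrational, and fix $0<\sigma\le\frac12$. Consider the assertion that
\[
\zeta(\sigma+it,\alpha)\ll t^{1/2-\sigma}(\log t)^C\quad(t\to\infty)
\qquad\text{for some }C .
\]
It is false when $\sigma>\frac1{2\mu(\alpha)}$. Under GRH it is true when $\sigma<\frac1{2\mu(\alpha)}$.
\end{corollary}

Large values of the Riemann zeta function have been studied extensively. For fixed $\frac12<\sigma<1$, Montgomery \cite{M77} found arbitrarily large $t$ with $\log|\zeta(\sigma+it)|\gg(\log t)^{1-\sigma}(\log_2t)^{-\sigma}$. On the critical line, Balasubramanian and Ramachandra \cite{BR} reached $\exp(c\sqrt{\log t/\log_2t})$, and Soundararajan \cite{So} improved the constant with his resonance method. Bondarenko and Seip \cite{BS} gained a factor $\sqrt{\log_3t}$ in the exponent, and de la Bret\`eche and Tenenbaum \cite{BT} sharpened their constant.

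When $\alpha$ is rational, $\zeta(s,\alpha)$ is essentially a linear combination of Dirichlet $L$-functions, and comparable results hold. Ramachandra and Sankaranarayanan \cite{RS} proved $\Omega$-theorems for rational $\alpha$ and for a special class of irrational $\alpha$. Recently Q.~Yang, Zhao and Zhou \cite{YZZ} carried the bound of \cite{BT} over to rational parameters.

Much less is known for a general $\alpha$. There is no Euler product, and for transcendental $\alpha$ the numbers $n+\alpha$ satisfy no multiplicative relation at all. Rane \cite{Rane} showed that
\begin{equation}\label{eq:Rane}
\int_T^{2T}\left|\zeta\left(\tfrac12+it,\alpha\right)\right|^2dt\sim T\log T ,
\end{equation}
which gives values of size $\sqrt{\log T}$. The fourth moment need not give more: Heap and Sahay \cite{HS} proved that it is $O(T\log^2T)$ when $\mu(\alpha)<3$. We know of no earlier result on the critical line that gives growth beyond every power of $\log t$ for almost all $\alpha$, or for a number such as $\alpha=2^{1/3}-1$. We expect the exponent $\frac14$ in Theorem~\ref{thm:main} to be optimal for almost all $\alpha$, but we do not prove a matching upper bound; see Section~\ref{sec:conj}.

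For the lower bounds we integrate $F(\sigma+it,\alpha)$ against a product of the kind used by Bohr and Jessen \cite{BJ}. In the language of \cite{So}, this is a resonator supported on the divisors of one smooth number. Such resonators were used by Aistleitner \cite{A} for $\zeta(s)$, and by D.~Yang \cite{Y} for its derivatives, whose coefficients are not multiplicative. This step replaces $F$ by the sum
\begin{equation}\label{eq:D}
D_y(X)=\sum_{k\mid P}\frac{X(k)\,e(k\alpha)}{2^{\omega(k)}k^{\sigma}},
\qquad P=P(y)=\prod_{p\le y}p ,
\end{equation}
in which we may choose any completely multiplicative $X$ with $|X|\le1$.

We take $X(k)=\chi(k)k^{i\tau}$, where $\chi$ is a Dirichlet character whose modulus grows with $y$. The role of these functions in exponential sums with multiplicative coefficients is known from Montgomery and Vaughan \cite{MV} and from de la Bret\`eche and Granville \cite{BG}. The integers of size $x$ split into about $\sqrt x$ short progressions on which $e(k\alpha)$ is nearly constant. A positivity argument then shows that some such $X$ removes the factor $e(k\alpha)$ at a cost of about $x^{-1/4}$, and it needs no information on the distribution of smooth numbers in progressions. In this way $F$ on the line $\frac12$ inherits the large values of an Euler product on the line $\frac34$. Here is the precise statement.

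\begin{proposition}\label{prop}
Fix $\mu\ge2$ and $\sigma\ge\frac12$ with $\kappa=1-\sigma-\frac1{2\mu}>0$, and put
\[
J=J(y)=\sum_{p\le y}\frac{\log p}{2p^{1-\kappa}+1}.
\]
Suppose that there are integers $a$ and $q\ge1$ such that
\begin{equation}\label{eq:hyp}
q+e^{J}|q\alpha-a|\le4e^{J/\mu}.
\end{equation}
Then there is a completely multiplicative function $X$ with $|X|\le1$ and
\[
|D_y(X)|\ge\exp\left(\Big(\frac1{2\kappa}+o(1)\Big)\frac{y^{\kappa}}{\log y}\right),
\]
where $o(1)\to0$ as $y\to\infty$, uniformly in $a$ and $q$. When $\mu=2$, integers satisfying \eqref{eq:hyp} exist for every $y$.
\end{proposition}

\textbf{Notations:} we put $e(u)=e^{2\pi iu}$, and $\log_j$ is the logarithm iterated $j$ times. The letter $p$ is reserved for primes, $\pi(y)$ counts the primes up to $y$, and $\omega(k)$ counts the primes dividing $k$. An integer is $y$-smooth if it has no prime factor above $y$. Implied constants, and the meaning of ``sufficiently large'', may depend on the fixed quantities $\alpha$, $\sigma$, $\mu$ and $\eps$.

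\section{Preliminary Results}

Since $\alpha$ is not an integer, the sums $\sum_{n\le N}e(n\alpha)$ are bounded. By partial summation, the series $F(\sigma+it,\pm\alpha)$ converge for each fixed $\sigma>0$, and
\begin{equation}\label{eq:trivial}
\sum_{n\le N}\frac{e(\pm n\alpha)}{n^{\sigma+it}}\ll1+|t|
\qquad\text{uniformly in }N .
\end{equation}

\begin{lemma}\label{lem:FE}
Fix $\frac12\le\sigma<1$. As $t\to+\infty$,
\[
|\zeta(1-\sigma+it,\alpha)|
=\big(1+O(t^{-1})\big)\Big(\frac t{2\pi}\Big)^{\sigma-1/2}|F(\sigma+it,\alpha)|+O(e^{-t}).
\]
\end{lemma}

\begin{proof}
Hurwitz's formula \cite[Theorem 12.6]{Ap}, continued to $\Real s>0$, reads
\[
\zeta(1-s,\alpha)=\frac{\Gamma(s)}{(2\pi)^s}
\left(e^{-\pi is/2}F(s,\alpha)+e^{\pi is/2}F(s,-\alpha)\right).
\]
Take $s=\sigma+it$, and apply Stirling's formula and \eqref{eq:trivial}. Finally, $\zeta(1-\sigma-it,\alpha)$ and $\zeta(1-\sigma+it,\alpha)$ are complex conjugates.
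\end{proof}

Next comes the resonance step. Given $T$ and $H$, and a completely multiplicative $X$ with $|X|\le1$, define
\[
U=\frac H{\log T},\qquad T_0=T+\frac H2,\qquad
\Phi(t)=\frac{e^{-(t-T_0)^2/U^2}}{U\sqrt\pi},\qquad
W(t)=\prod_{p\le y}\Big(1+\Real\big(X(p)p^{it}\big)\Big).
\]
Note that $0\le W\le2^{\pi(y)}\le P$.

\begin{lemma}\label{lem:res}
Fix $\frac12\le\sigma<1$. Let $T$ be large, let $\exp\big((\log_2T)^2\big)\le H\le T$, and let $y\ge2$ satisfy $P(y)\le H/(\log T)^2$. Then, uniformly in $H$, $y$ and $X$,
\begin{align}
\int_T^{T+H}W(t)\Phi(t)\,dt&=1+O(T^{-1}),\label{eq:res0}\\
\int_T^{T+H}F(\sigma+it,\alpha)W(t)\Phi(t)\,dt&=D_y(X)+O(T^{-1}).\label{eq:res1}
\end{align}
In particular,
\begin{equation}\label{eq:res2}
\max_{T\le t\le T+H}|F(\sigma+it,\alpha)|\ge\tfrac12|D_y(X)|-1 .
\end{equation}
\end{lemma}

\begin{proof}
Outside $[T,T+H]$ we have $|t-T_0|\ge\frac12U\log T$. By \eqref{eq:trivial}, extending either integral to $\R$ changes it by $O\big(PT\exp(-\frac14\log^2T)\big)$, which is acceptable.

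Multiplying out the product gives
\[
W(t)=\sum_{kl\mid P}\frac{X(k)\overline{X(l)}}{2^{\omega(kl)}}\Big(\frac kl\Big)^{it}.
\]
Here $k$ and $l$ are coprime, and the moduli of the coefficients add up to at most $P$. For every $n\ge1$,
\begin{equation}\label{eq:gauss}
\int_\R\Big(\frac k{ln}\Big)^{it}\Phi(t)\,dt
=\Big(\frac k{ln}\Big)^{iT_0}\exp\Big(-\frac{U^2}4\log^2\frac{ln}k\Big).
\end{equation}
By \eqref{eq:trivial} and dominated convergence, we may integrate the series for $F$ term by term. The terms with $ln=k$ have $l=1$ and $n=k$, and their sum is exactly $D_y(X)$.

If $ln\ne k$, then $|\log(ln/k)|\ge\log(1+1/k)\ge1/(2P)$. As $U/P\ge\log T$, the modulus of \eqref{eq:gauss} is then at most $\exp(-\frac1{16}\log^2T)$. We use this for $n\le P^2$. For $n>P^2$ we have $\log(ln/k)\ge\frac12\log n$, so the modulus is at most $n^{-U}$. The terms with $ln\neq k$ therefore contribute
\[
\ll P^3\exp\big(-\tfrac1{16}\log^2T\big)+P\,2^{-U}\ll T^{-1},
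\]
because $P\le T$ and $U\ge\log^2T$. This proves \eqref{eq:res1}. The same computation with the single term $n=1$ proves \eqref{eq:res0}. Since $W\Phi\ge0$, the two formulas imply \eqref{eq:res2}.
\end{proof}

We shall twice use the Fej\'er pair
\begin{equation}\label{eq:fejer}
h(u):=\max(0,1-|u|)=\int_\R e^{iuv}\nu(v)\,dv,\qquad
\nu(v)=\frac1{2\pi}\Big(\frac{\sin(v/2)}{v/2}\Big)^2 ,
\end{equation}
in which $\nu$ is a probability density. The following lemma removes the additive twist from an arbitrary nonnegative sequence.

\begin{lemma}\label{lem:untwist}
Let $a$ and $q\ge1$ be integers, and let $K\ge1$. Let $c(k)\ge0$ be supported on the positive integers $k\le K$ coprime to $q$. Then there are a character $\chi$ modulo $q$ and a real number $\tau$ such that
\[
\Big|\sum_kc(k)\chi(k)k^{i\tau}e(k\alpha)\Big|^2
\ge\frac{\big(\sum_kc(k)\big)^2}{48\,\big(q+K|q\alpha-a|\big)\log(3K)} .
\]
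\end{lemma}

\begin{proof}
Put $\delta=\alpha-a/q$ and $L=6(1+K|\delta|)$, and consider the average
\[
I=\frac1{\varphi(q)}\sum_{\chi\bmod q}\int_\R
\Big|\sum_kc(k)\chi(k)k^{iLv}e(k\alpha)\Big|^2\nu(v)\,dv .
\]
If $k\equiv l\pmod q$, then $e((k-l)\alpha)=e((k-l)\delta)$. Orthogonality of characters and \eqref{eq:fejer} therefore give
\[
I=\sum_{k\equiv l\ (\mathrm{mod}\ q)}c(k)c(l)\,
h\Big(L\log\frac kl\Big)\cos\big(2\pi(k-l)\delta\big).
\]
In a nonzero term we have $|k-l|\le K|\log(k/l)|\le K/L$. Hence $|(k-l)\delta|\le\frac16$, and the cosine is at least $\frac12$. In particular, no term is negative.

Cover $[0,\log K]$ by at most $2L\log K+1\le2L\log(3K)$ disjoint intervals of length $1/(2L)$. Sort the integers $k\le K$ into classes according to their residue modulo $q$ and the interval containing $\log k$. If $k$ and $l$ lie in the same class, then $h(L\log(k/l))\ge\frac12$. Keeping only these pairs and applying Cauchy's inequality, we find
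\[
I\ge\frac14\sum_{\text{classes }\mathcal C}\Big(\sum_{k\in\mathcal C}c(k)\Big)^2
\ge\frac{\big(\sum_kc(k)\big)^2}{8qL\log(3K)} .
\]
Now $8qL=48(q+K|q\alpha-a|)$, and some pair $(\chi,v)$ does at least as well as the average.
\end{proof}

The remaining lemmas serve only for Theorem~\ref{thm:upper}. The first is the mean value theorem for twisted Dirichlet polynomials.

\begin{lemma}[{\cite[Theorem 6.4]{M71}}]\label{lem:mean}
For every integer $r\ge1$, all $M,Y\ge1$ and all complex numbers $a_m$,
\[
\sum_{\chi\bmod r}\int_{-Y}^{Y}\Big|\sum_{m\le M}a_m\chi(m)m^{-iv}\Big|^2dv
\ll(rY+M)\sum_{m\le M}|a_m|^2 .
\]
\end{lemma}

The next lemma is a form of Littlewood's approximation by a short Euler product; compare \cite[Lemma 8.2]{GS}. We include the proof for the range that we need. Write
\[
L_y(s,\chi)=L(s,\chi)\prod_{p\le y}\Big(1-\frac{\chi(p)}{p^s}\Big).
\]

\begin{lemma}\label{lem:rough}
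Assume GRH and fix $0<\eps<\frac1{10}$. Let $t$ be large, and put $y=\lfloor(\log t)^{4/\eps}\rfloor+\frac12$. Then $L_y(s,\chi)\ll1$, uniformly for all characters $\chi$ of modulus $r\le t$ and all $s$ with
\[
\tfrac12+\eps\le\Real s\le2,\qquad t/2\le\Imag s\le3t/2 .
\]
\end{lemma}

\begin{proof}
Under GRH, the Borel--Carath\'eodory theorem gives the standard bound $\log L(z,\chi)\ll\log t$ for $\Real z\ge\frac12+\frac\eps2$ and $t/4\le\Imag z\le2t$. This includes principal and imprimitive characters, since the Euler factors at primes dividing $r$ contribute $O(\log 2r)$. By the truncated Perron formula,
\[
\sum_{p^j\le y}\frac{\chi(p)^j}{jp^{js}}
=\frac1{2\pi i}\int_{1-iy^2}^{1+iy^2}\log L(s+z,\chi)\frac{y^z}z\,dz+O(1).
\]
As $y^2\le t/4$, we may move the contour to $\Real z=-\eps/2$. The residue at $z=0$ is $\log L(s,\chi)$, and the three new sides contribute
\[
\ll y^{-1}\log t+y^{-\eps/2}\log t\log y\ll1 .
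\]
Since $\Real s\ge\frac12+\eps$, the sum on the left differs by $O(1)$ from $-\sum_{p\le y}\log(1-\chi(p)p^{-s})$. Hence $\log L_y(s,\chi)\ll1$.
\end{proof}

\begin{lemma}\label{lem:mellin}
Let $w$ be a fixed smooth function supported in $[\frac12,2]$. For real $\xi$ put $B=1+|\xi|$ and
$G(s)=\int_0^\infty w(u)e(\xi u)u^{s-1}\,du$. Then for every fixed $A>0$,
\[
G(c+iv)\ll_{w,A}B^{-1/2}\big(1+|v|/B\big)^{-A}\qquad(0\le c\le2,\ v\in\R).
\]
\end{lemma}

\begin{proof}
The phase is $f(u)=2\pi\xi u+v\log u$, and trivially $G\ll1$. If $|v|\ge30B$, then $|f'|\gg|v|$ and the higher derivatives are $O(|v|)$, so repeated integration by parts gives $G\ll|v|^{-A-1}$. If $|v|\le|\xi|$, then $|f'|\gg|\xi|$, and $G\ll B^{-1}$ by one integration by parts and the trivial bound. In the remaining range $|f''|\gg|v|>|\xi|$, and $G\ll B^{-1/2}$ by the second derivative test and the trivial bound.
\end{proof}

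\section{Proof of Proposition \ref{prop}}

\begin{proof}
By Dirichlet's approximation theorem there are integers $a$ and $1\le q\le e^{J/2}$ with $|q\alpha-a|\le e^{-J/2}$. This gives the last assertion.

Now let $a$ and $q$ satisfy \eqref{eq:hyp}, and put
\[
\beta=\sigma+\frac1{2\mu}=1-\kappa\in\big(\tfrac12,1\big).
\]
The prime number theorem gives
\begin{equation}\label{eq:PNT}
J\sim\frac{y^\kappa}{2\kappa},\qquad
\sum_{p\le y}\log\Big(1+\frac1{2p^\beta}\Big)\sim\frac{y^\kappa}{2\kappa\log y}.
\end{equation}
The primes dividing $q$ matter little. Indeed $\log q\ll J$ by \eqref{eq:hyp}, so
\begin{equation}\label{eq:badprimes}
\sum_{p\mid q}\frac{\log p}{p^\beta}
\le\sum_{p\le J}\frac{\log p}{p^\beta}+\frac{\log q}{J^\beta}
\ll J^{1-\beta}\le J^{1/2}.
\end{equation}
Consequently
\begin{equation}\label{eq:Z}
Z:=\prod_{\substack{p\le y\\ p\nmid q}}\Big(1+\frac1{2p^\beta}\Big)
=\exp\left(\Big(\frac1{2\kappa}+o(1)\Big)\frac{y^\kappa}{\log y}\right).
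\end{equation}

We first show that most of this product comes from integers of size close to $e^J$. Form a random squarefree integer $\mathbf k$ by including each prime $p\le y$ with $p\nmid q$ independently, with probability $1/(2p^\beta+1)$. For each $k\mid P$ coprime to $q$, the event $\mathbf k=k$ has probability $2^{-\omega(k)}k^{-\beta}/Z$. By the definition of $J$ and by \eqref{eq:badprimes},
\[
\E\log\mathbf k=J+O(J^{1/2}),\qquad
\operatorname{Var}(\log\mathbf k)\le\sum_{p\le y}\frac{(\log p)^2}{2p^\beta+1}\le J\log y .
\]
Put $\Delta=J^{2/3}$. Since $\log y\asymp\log J$, we have $\E|\log\mathbf k-J|=o(\Delta)$. As $h(u)\ge1-|u|$, it follows that for large $y$
\begin{equation}\label{eq:conc}
\E\,h\Big(\frac{\log\mathbf k-J}\Delta\Big)\ge\frac12 .
\end{equation}

Define
\[
c(k)=\frac1{2^{\omega(k)}k^\sigma}\,h\Big(\frac{\log k-J}\Delta\Big)
\qquad\text{if }k\mid P\text{ and }(k,q)=1,
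\]
and $c(k)=0$ otherwise. On the support of $c$ we have $e^{J-\Delta}\le k\le K:=e^{J+\Delta}$. Writing $k^{-\sigma}=k^{-\beta}k^{1/(2\mu)}$ and using \eqref{eq:conc}, we get
\[
\sum_kc(k)\ge\tfrac12Z\,e^{(J-\Delta)/(2\mu)} .
\]
On the other hand, \eqref{eq:hyp} gives
\[
q+K|q\alpha-a|\le4e^{J/\mu+\Delta}.
\]
When these two bounds are inserted in Lemma~\ref{lem:untwist}, the factors $e^{J/\mu}$ cancel. We obtain a character $\chi$ modulo $q$ and a real number $\tau$ with
\begin{equation}\label{eq:big}
\Big|\sum_kc(k)\chi(k)k^{i\tau}e(k\alpha)\Big|\ge Z\,e^{-O(\Delta)} .
\end{equation}

It remains to remove the cutoff. For real $v$ let $X_v(k)=\chi(k)k^{i(\tau+v/\Delta)}$. This function is completely multiplicative and bounded by $1$, and it vanishes unless $(k,q)=1$. By \eqref{eq:fejer},
\[
\sum_kc(k)\chi(k)k^{i\tau}e(k\alpha)=\int_\R e^{-ivJ/\Delta}D_y(X_v)\,\nu(v)\,dv .
\]
Since $\nu$ is a probability density, \eqref{eq:big} shows that $|D_y(X_v)|\ge Ze^{-O(\Delta)}$ for some $v$. Finally $\Delta=o(y^\kappa/\log y)$ by \eqref{eq:PNT}, so the proposition follows from \eqref{eq:Z}.
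\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $y$ be the largest integer with $P(y)\le H/(\log T)^2$. Our range for $H$ gives $\log_2T=o(\log H)$, so $y\sim\log H$ by the prime number theorem. Apply Proposition~\ref{prop} with $\sigma=\frac12$ and $\mu=2$, for which $\kappa=\frac14$. It provides a function $X$ with
\[
|D_y(X)|\ge\exp\left((2+o(1))\frac{(\log H)^{1/4}}{\log_2H}\right).
\]
By \eqref{eq:res2}, a bound of the same form holds for the maximum of $|F(\frac12+it,\alpha)|$ on $[T,T+H]$. Lemma~\ref{lem:FE} transfers it to $\zeta(\frac12+it,\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{thm:measure}}

\begin{proof}
Take $\sigma=\frac12$, $\mu=2$, $H=T$ and $y=17(\log V\log_2V)^4$. The upper bound on $V$ gives $y\le\frac{17}{256}\log T$, so Lemma~\ref{lem:res} applies. We have
\[
\frac{2y^{1/4}}{\log y}\sim\Big(\frac{17}{16}\Big)^{1/4}\log V,\qquad
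\pi(y)\sim\frac{17}4(\log V)^4(\log_2V)^3 .
\]
By the first relation and Proposition~\ref{prop}, we can choose $X$ with $|D_y(X)|\ge4V$.

Let $\mathcal E$ be the set of $t\in[T,2T]$ with $|F(\frac12+it,\alpha)|\ge2V$. By Lemma~\ref{lem:FE}, we have $|\zeta(\frac12+it,\alpha)|\ge V$ on $\mathcal E$. By \eqref{eq:res0}, the complement of $\mathcal E$ contributes at most $(2+o(1))V$ to the integral in \eqref{eq:res1}. Hence
\[
1\le V\le\int_{\mathcal E}\left|F\left(\tfrac12+it,\alpha\right)\right|W(t)\Phi(t)\,dt
\ll2^{\pi(y)}\,\frac{\log T}T\,\big(\meas(\mathcal E)\,T\log T\big)^{1/2}.
\]
The last step uses Cauchy's inequality, \eqref{eq:Rane} and Lemma~\ref{lem:FE}. Since $\log T\le V^2$, we conclude that
\[
\meas(\mathcal E)\gg T\,4^{-\pi(y)}(\log T)^{-3}\ge T\,4^{-\pi(y)}V^{-6}.
\]
The theorem follows because $\frac{17}4\log4<6$.
\end{proof}

\section{Proof of Theorem \ref{thm:mu}}

\begin{proof}
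Let $q$ be large, with $|\alpha-a/q|\le q^{-\mu}$. Let $y$ be the least integer such that $J(y)\ge\mu\log q$. Each term in the sum defining $J$ is less than $1$, so $q^\mu\le e^J\le eq^\mu$. Therefore
\[
q+e^J|q\alpha-a|\le(1+e)q\le4e^{J/\mu},
\]
which is \eqref{eq:hyp}. Choose the large number $T$ with $T/(\log T)^2=P(y)$, and take $H=T$. Then $y\sim\log T$, and Proposition~\ref{prop} together with \eqref{eq:res2} gives the required $t$ in $[T,2T]$. As $q$ tends to infinity, so does $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

We use GRH to discard the large prime factors of $n$, as is done for character sums in \cite{MV,GS}. The smooth numbers that remain are split into two factors of nearly equal size, a familiar device for exponential sums over smooth numbers (see \cite{FT}).

\begin{proof}
Write $\mu=\mu(\alpha)$, and note that $\sigma>\frac34$. Fix $0<\eps<\frac1{10}$ so small that
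\begin{equation}\label{eq:epschoice}
\sigma>1+3\eps-\frac1{2(\mu+\eps)},
\end{equation}
and let $y$ be as in Lemma~\ref{lem:rough}. Choose a smooth $w_0$ supported in $[\frac12,2]$ with $\sum_{j\ge0}w_0(u/2^j)=1$ for $u\ge1$, and put $w(u)=u^{-\sigma}w_0(u)$. Then
\begin{equation}\label{eq:dyadic}
F(\sigma+it,\alpha)=\sum_{x=1,2,4,\dots}x^{-\sigma}S(x),\qquad
S(x)=\sum_nw\Big(\frac nx\Big)e(n\alpha)n^{-it}.
\end{equation}
Partial summation gives $S(x)\ll t$, so the terms with $x>t^{3/2}$ contribute $O(1)$. We shall prove that
\begin{equation}\label{eq:Sbound}
S(x)\ll y^2x^{1+3\eps-1/(2\mu+2\eps)}\qquad(1\le x\le t^{3/2}).
\end{equation}
By \eqref{eq:epschoice} and \eqref{eq:dyadic}, this gives $F(\sigma+it,\alpha)\ll y^2\ll(\log t)^{8/\eps}$, as required.

\smallskip
\emph{Passing to characters.} Write $\alpha=a/q+\delta$ with $(a,q)=1$, $q\le\sqrt x$ and $|\delta|\le1/(q\sqrt x)$. Put $B=1+x|\delta|$ and $Q=qB$. Since $|\delta|\gg q^{-\mu-\eps}$, we have $Q\gg q+xq^{1-\mu-\eps}$. Hence
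\begin{equation}\label{eq:Q}
x^{1/(\mu+\eps)}\ll Q\le2\sqrt x .
\end{equation}
Sort the integers $n$ according to $d=(n,q)$, and write $n=dm$ and $q=dr$. Then $(m,r)=1$, so
\[
e\Big(\frac{am}r\Big)=\frac1{\varphi(r)}\sum_{\chi\bmod r}g(\overline\chi)\chi(am),
\]
where the Gauss sums satisfy $|g(\overline\chi)|\le\sqrt r$. It follows that
\begin{equation}\label{eq:Schar}
|S(x)|\le\sum_{dr=q}\frac{\sqrt r}{\varphi(r)}\sum_{\chi\bmod r}|S_d(\chi)|,\qquad
S_d(\chi)=\sum_m\chi(m)m^{-it}w\Big(\frac{dm}x\Big)e(dm\delta).
\end{equation}

\smallskip
\emph{Factoring the smooth numbers.} Fix $d$ and put $z=\sqrt{2x/d}\ge1$. Only integers $m\le z^2$ occur in $S_d(\chi)$. Consider a $y$-smooth number in $(z,z^2]$, and multiply its prime factors together in increasing order until the product first exceeds $z$. This writes the number uniquely as $m'm''$, where for some prime $p\le y$:
\begin{itemize}
\item[(i)] the largest prime factor of $m'$ is $p$, and $z<m'\le pz$;
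\item[(ii)] all prime factors of $m''$ lie in $[p,y]$, and $m''\le z$.
\end{itemize}
Let $M_p(s,\chi)$ and $N_p(s,\chi)$ be the sums of $\chi(m)m^{-s}$ over the integers described in (i) and in (ii). Let $M_0(s,\chi)$ be the same sum over the $y$-smooth $m\le z$, and set
\[
M(s,\chi)=M_0(s,\chi)+\sum_{p\le y}M_p(s,\chi)N_p(s,\chi).
\]
For every $m\le z^2$, the $m$-th Dirichlet coefficient of $M(s,\chi)L_y(s,\chi)$ is then $\chi(m)$.

The polynomials $M_0$, $M_p$ and $N_p$ have length at most $yz$, and $\sum_m m^{-1-2\eps}\ll1$. So Cauchy's inequality and Lemma~\ref{lem:mean} give, for $Y\ge1$,
\begin{equation}\label{eq:Mmean}
\sum_{\chi\bmod r}\int_{-Y}^Y\left|M\left(\tfrac12+\eps+it+iv,\chi\right)\right|dv
\ll y(rY+yz).
\end{equation}

\smallskip
\emph{Moving the contour.} Let $G$ be as in Lemma~\ref{lem:mellin}, with $\xi=x\delta$. By Mellin inversion,
\[
S_d(\chi)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
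G(s)\Big(\frac xd\Big)^sM(s+it,\chi)L_y(s+it,\chi)\,ds .
\]
Move the part with $|\Imag s|\le t/2$ to the line $\Real s=\frac12+\eps$. The only possible pole is at $s=1-it$, and it is not crossed. We have $L_y(s+it,\chi)\ll1$ on the whole new contour, trivially where $\Real s=2$ and by Lemma~\ref{lem:rough} elsewhere.

On the two horizontal segments and the two unbounded pieces, $|\Imag s|\ge t/2$ while $B\le2t^{3/4}$. The factor $(x/d)^sM(s+it,\chi)$ is at most a fixed power of $t$. So by Lemma~\ref{lem:mellin} with $A$ large, these four pieces contribute $O(t^{-10})$.

On the line $\Real s=\frac12+\eps$ we apply Lemma~\ref{lem:mellin} with $A=2$, and \eqref{eq:Mmean} with $Y=B,2B,4B,\dots$. Altogether,
\[
\sum_{\chi\bmod r}|S_d(\chi)|
\ll y^2\Big(\frac xd\Big)^{1/2+\eps}B^{-1/2}\Big(rB+\sqrt{\frac xd}\Big).
\]
Insert this in \eqref{eq:Schar}, and use $\sqrt r/\varphi(r)\ll x^\eps r^{-1/2}$, $rB\le Q$ and $d\sqrt{rB}\ge\sqrt Q$. Since $q$ has $O(x^\eps)$ divisors, we arrive at
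\[
S(x)\ll y^2x^{3\eps}\Big(\sqrt{xQ}+\frac x{\sqrt Q}\Big).
\]
The upper bound in \eqref{eq:Q} gives $\sqrt{xQ}\le2x/\sqrt Q$, and the lower bound then gives \eqref{eq:Sbound}.
\end{proof}

\section{A conjecture}\label{sec:conj}

This section is heuristic. Suppose that $\mu(\alpha)=2$. As in the previous section, the part of $F(\frac12+it,\alpha)$ with $n\asymp x$ is a combination of about $\sqrt x$ sums $\sum_{n\asymp x}\chi(n)n^{-1/2-it-iv}$, each with a coefficient of size about $x^{-1/4}$. If the largest values arise when a single one of these sums is exceptional, then they should be comparable to the largest values of a Dirichlet $L$-function on the line $\frac34$. For generic $\alpha$ we expect nothing larger from the terms $(n+\alpha)^{-1/2-it}$ on the other side of the functional equation, as their frequencies are linearly independent over $\mathbb Q$. This suggests the following.

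\begin{conjecture}
For almost all $\alpha\in(0,1)$,
\[
\max_{T\le t\le2T}\left|\zeta\left(\tfrac12+it,\alpha\right)\right|
=\exp\left((\log T)^{1/4+o(1)}\right),\qquad T\to\infty .
\]
\end{conjecture}

Theorem~\ref{thm:main} is the lower bound in this conjecture. Comparison with \cite{M77} suggests that when $H=T$, the true denominator in that theorem is $(\log_2T)^{3/4}$ rather than $\log_2T$. Our argument does not reach this refinement.

\end{document}
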